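\documentclass[10pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\makeatletter \@addtoreset{equation}{section} \makeatother

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}

\begin{document}

\title{On fluctuations of persistent currents in diffusive rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the flux dependence of the free energy of non-interacting electrons in a disordered ring. The ring is described by the $N$-channel Dirac operator with a matrix white noise potential on a circle of length $L$. We assume that $9\log N\le L\ll N$, so that $L$ ranges from a logarithmic multiple of the mean free path up to the localization scale. We prove that the free energy, in units of the Thouless energy, converges to an explicit Gaussian process. In particular, the harmonics of the persistent current are asymptotically independent and Gaussian, with the variances predicted by the theory of Cheung, Riedel and Gefen. The result holds at zero and at positive temperature, with and without time reversal symmetry.
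\end{abstract}

\section{Introduction and main results}

Consider on a ring of length $L$ the random operator
\begin{equation}\label{H}
H_\varphi=-i\sigma_3\frac{d}{dx}+W'(x),\qquad \psi(x)\in\mathbb{C}^N\oplus\mathbb{C}^N,\qquad \psi(0)=e^{i\varphi}\psi(L).
\end{equation}
The Pauli matrices $\sigma_j$ act on the two summands (right and left movers), $\varphi$ is the magnetic flux through the ring, and $W=(W_{ij})_{i,j=1}^2$ is a Hermitian $2N\times2N$ Brownian motion. We treat two symmetry classes. For $\beta=2$, $W(1)$ is a GUE matrix with entries of variance $1/N$. For $\beta=1$ (time reversal symmetry) we take $W=(W_0+W_0^\sharp)/\sqrt2$, where $W_0$ is as for $\beta=2$ and $X^\sharp:=\sigma_1X^{\mathsf T}\sigma_1$. We put $\epsilon=2-\beta$.

To give a meaning to (\ref{H}), let $M$ solve the Stratonovich equation $dM=-i\sigma_3\circ dW\,M$, $M(0)=1$. Then $H_\varphi\psi:=-i\sigma_3M(M^{-1}\psi)'$ is self-adjoint on the functions $\psi$ with $M^{-1}\psi\in H^1$ that satisfy the boundary condition, and its spectrum is discrete.

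This is the isotropic model of a thick wire which underlies the DMPK theory \cite{Do,MPK}. In our units the velocity and the backscattering rate are equal to $1$, and the diffusion constant is $1/2$. The conductance and the Thouless energy are
\[
g=N/L,\qquad E_c=1/(2L^2).
\]
We study the diffusive (metallic) limit
\begin{equation}\label{lim}
N\to\infty,\qquad L\ge 9\log N,\qquad g\to\infty .
\end{equation}

For a Fermi energy $\mu$ and a temperature $T\ge0$ put $e_T(\lambda)=-T\log(1+e^{-\lambda/T})$ and $e_0(\lambda)=\min\{\lambda,0\}$. The flux dependent part of the free energy is the linear eigenvalue statistic
\begin{equation}\label{Om}
\Omega(\varphi)=\lim_{\Gamma\to\infty}\Tr\big[e_{T,\Gamma}(H_\varphi-\mu)-e_{T,\Gamma}(H_0-\mu)\big],\qquad e_{T,\Gamma}(\lambda)=e_T(\lambda)\chi(\lambda/\Gamma),
\end{equation}
where $\chi\in C_c^\infty(\mathbb R)$ and $\chi(0)=1$. The limit exists in mean square and does not depend on $\chi$ (Lemma \ref{l:det}). The persistent current is the distribution
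\[
I=-\Omega'=\sum_{p\ge1}(I_p^c\cos p\varphi+I^s_p\sin p\varphi).
\]

B\"uttiker, Imry and Landauer \cite{BIL} observed that this equilibrium current survives disorder. Cheung, Riedel and Gefen \cite{CRG} predicted that in a diffusive ring its typical size is $E_c$, whatever the number of channels. Explicit variances of the harmonics were obtained by diagrammatic methods in \cite{RvO,Gin}. Field theoretic calculations predict a Gaussian distribution as $g\to\infty$ \cite{BK,Ho,DB}. Both the variance and the Gaussian law have been measured \cite{BJ,CB}.

We know of no proof of these predictions in any model. The closest rigorous results concern other quantities. The transfer matrix diffusion of a thick wire was derived from lattice models in \cite{BBR,VV}, and universal conductance fluctuations for the DMPK ensemble were proved throughout the metallic regime in \cite{WW}. For band matrices, the Altshuler--Shklovskii formulas were proved in a range of mesoscopic scales in \cite{EK}, and quantum diffusion in \cite{YY}. The paper \cite{GR} studies the critical crossover by cutting the ring open and following its transmission. The difficulty with (\ref{Om}) is that the test function grows linearly and, for $T=0$, has a kink. All energy scales therefore have to be controlled, including those below the level spacing, while the answer is only of the order $E_c$.

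Let $T=\vartheta E_c$. Let $\nu$ be the Lebesgue measure on $(0,\infty)$ if $\vartheta=0$, and $\nu=2\pi\vartheta\sum_{n\ge0}\delta_{(2n+1)\pi\vartheta}$ if $\vartheta>0$. Set
\begin{equation}\label{sig}
v_p=\frac1{\pi^2p}\iint e^{-p\sqrt{\omega+\tilde\omega}}\,\nu(d\omega)\nu(d\tilde\omega)=
\begin{cases}12\pi^{-2}p^{-5},&\vartheta=0,\\[2pt]
4\vartheta^2p^{-1}\sum_{n\ge1}ne^{-p\sqrt{2\pi n\vartheta}},&\vartheta>0.\end{cases}
\end{equation}
With independent standard normal variables $\xi_p,\eta_p$, define
\[
\Omega_\infty(\varphi)=\sum_{p\ge1}\sqrt{v_p}\,\Big(\sqrt{1+\epsilon}\;\xi_p(\cos p\varphi-1)+(1-\epsilon)\,\eta_p\sin p\varphi\Big).
\]

\begin{theorem}\label{t}
Let $\beta\in\{1,2\}$ and $\vartheta\ge0$ be fixed, and let $\mu$ be arbitrary. For every finite signed measure $\rho$ on the circle, $E_c^{-1}\int\Omega\,d\rho$ converges to $\int\Omega_\infty d\rho$ in the limit (\ref{lim}), in distribution and with the first two moments.

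In particular, the finite-dimensional distributions of $\Omega/E_c$ converge, and the variables $I^c_p/E_c$, $I_p^s/E_c$ are asymptotically independent, centered and normal. Their limiting variances are $p^2v_p$ for $\beta=2$. For $\beta=1$ they are $0$ and $2p^2v_p$ respectively.
\end{theorem}

For $\beta=1$ and $T=0$ this gives $\E (I_p^s)^2\sim 24\pi^{-2}p^{-3}E_c^2$, the predicted value for spinless electrons with $e=\hbar=1$.

\begin{remark}
The conductance may tend to infinity arbitrarily slowly. The condition $L\ge9\log N$ is used only in Lemma \ref{l:haar}. If the forward scattering is made exactly isotropic, that is, if the matrix $V$ below is Haar, then $L\to\infty$ and $g\to\infty$ suffice. The theorem describes the current through its harmonics. We make no claim about its value at a single flux.
\end{remark}

In the proof we cut the ring at one point and reconnect the channels one pair at a time. This writes the logarithm of the secular determinant as a martingale of logarithms of Schur complements. For a single Haar unitary matrix such a factorization goes back to \cite{Ne,BHNY}. A martingale of this kind, whose conditional variances add up to the logarithm of the determinant of a classical transition operator, was used for band matrices in \cite{Sh}. We use that mechanism as well. The main new ingredients are an exact formula for one step (Lemma \ref{l:step}), whose error terms are controlled by the conductance alone, and a moment bound which depends neither on $N$ nor on the distance to the spectrum (Proposition \ref{p:apr}).

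Section 2.1 reduces Theorem \ref{t} to two propositions on unitary averages and to a lemma on the open wire. The propositions are proved in Sections 2.2--2.4. Section 3 deals with the open wire and identifies the variance. Section 4 contains the proofs of Lemmas \ref{l:haar} and \ref{l:det}.

We write $\|\cdot\|$, $\|\cdot\|_2$, $\|\cdot\|_1$ for the operator, Hilbert--Schmidt and trace norms, and $|X|_q=(\E\|X\|^q)^{1/q}$.

\section{Proof of the central limit theorem}

\subsection{Strategy of the proof}

We first remove the forward scattering. Let $dU_1=-i\circ dW_{11}U_1$ and $dU_2=i\circ dW_{22}U_2$, with $U_j(0)=1$. For $\psi=(U_1\psi_1,U_2\psi_2)$ the equation $H\psi=z\psi$ becomes
\begin{equation}\label{wire}
d\psi_1=iz\psi_1dx+\circ\,d\mathcal B\,\psi_2,\qquad d\psi_2=-iz\psi_2dx+\circ\,d\mathcal B^*\psi_1,
\end{equation}
where $d\mathcal B=-iU_1^*dW_{12}U_2$. The process $\mathcal B$ has the law of $W_{12}$ and is independent of $(U_1,U_2)$.

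Let $S(z)$ be the scattering matrix of (\ref{wire}), which maps $(\psi_1(0),\psi_2(L))$ to $(\psi_1(L),\psi_2(0))$. We write
\[
S=\begin{pmatrix}t&r'\\ r&t'\end{pmatrix},\qquad S_\varphi=\begin{pmatrix}e^{i\varphi}t&r'\\ r&e^{-i\varphi}t'\end{pmatrix},\qquad V=V_1\oplus V_2:=U_1(L)\oplus U_2(L)^{-1}.
\]
Since $(|\psi_1|^2-|\psi_2|^2)'=-2\,\Im z\,|\psi|^2$, the matrix $S(z)$ is analytic for $\Im z\ge0$, unitary for real $z$, and a strict contraction for $\Im z>0$. The eigenvalues of $H_\varphi$, with multiplicities, are the real zeros of $\det(1-VS_\varphi(z))$.

We say that $V$ is \emph{Haar} if $V_1$ is uniform on the unitary group, while $V_2$ is an independent copy of $V_1$ (for $\beta=2$) or $V_2=V_1^{\mathsf T}$ (for $\beta=1$).

\begin{lemma}\label{l:haar}
If $L\ge9\log N$, the density of $V$ with respect to the Haar law tends to $1$ uniformly as $N\to\infty$.
\end{lemma}

Hence it suffices to prove the theorem for Haar $V$, independent of $\mathcal B$, and we assume this from now on. A real shift of $z$ by $\lambda$ can be absorbed in the changes $d\mathcal B\to e^{-2i\lambda x}d\mathcal B$ and $V\to e^{i\lambda L}V$, which preserve the law. So we may take $\mu=0$. For a strict contraction $S$ put
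\[
F(S)=\Tr\log(1-VS)=-\sum_{n\ge1}n^{-1}\Tr(VS)^n .
\]

\begin{lemma}\label{l:det}
The limit (\ref{Om}) exists in mean square, and
\[
\frac{\Omega(\varphi)}{E_c}=-\frac1\pi\int Y(\omega,\varphi)\,\nu(d\omega),\qquad Y(\omega,\varphi):=\Re\big[F(S_\varphi(i\omega E_c))-F(S_0(i\omega E_c))\big].
\]
\end{lemma}

We first average over $V$ with $S$ fixed. Let $P_1,P_2$ be the projections on the summands of $\mathcal H_k=\mathbb C^k\oplus\mathbb C^k$. For strict contractions $S,\tilde S$ on $\mathcal H_k$ define the $2\times2$ matrices
\[
\Pi(S,\tilde S)_{ij}=\Tr P_iSP_j\tilde S^*,\qquad \Lambda=k-\Pi,\qquad R=\Lambda^{-1}.
\]
By the Schwarz inequality, $\|\Pi\|<k$ and
\begin{equation}\label{accr}
\tfrac12(\Lambda+\Lambda^*)\ge\tfrac12\alpha(S),\qquad \alpha(S):=\min_j\big(k-\|SP_j\|_2^2\big)>0 .
\end{equation}
Define the kernels
\[
C(S,\tilde S)=-\Tr\log(\Lambda/k)=\sum_{n\ge1}n^{-1}\Tr(\Pi/k)^n,\qquad \mathcal C(S,\tilde S)=C(S,\tilde S)+\epsilon\,C(S,\tilde S^\sharp).
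\]
Each $\Tr\Pi^n$ is a sum of products of inner products, and $C(S^\sharp,\tilde S^\sharp)=C(S,\tilde S)$. Hence both kernels are positive semidefinite.

\begin{proposition}\label{p:clt}
Let $\mathcal S$ be a finite family of strict contractions on $\mathcal H_N$, closed under $\sharp$ if $\beta=1$. Suppose that $\|R(S,\tilde S)\|\le K^{-2}$ for all $S,\tilde S\in\mathcal S$ and a large integer $K$. For real $c_S$ put
\[
X=\sum c_S\,\Re F(S),\qquad Q=\sum c_Sc_{\tilde S}\,\mathcal C(S,\tilde S).
\]
Then $|\E e^{iX}-e^{-Q/4}|\le CK^{-1/12}$, where $C$ depends only on $|\mathcal S|$ and on a bound for $\max|c_S|$.
\end{proposition}

Apply the proposition to $yX$ with $y=K^{-1/48}$, and use $\cos x\le1-x^2/2+x^4/24$. This gives
\begin{equation}\label{second}
\E X^2\le Q/2+CK^{-1/24}(1+\E X^4).
\end{equation}

\begin{proposition}\label{p:apr}
For strict contractions $S,\tilde S$ on $\mathcal H_N$ put $\Delta=S-\tilde S$ and
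\[
\varrho^2=\|\Delta\|_2^2+\|\Pi(\Delta,S)\|_2^2+\|\Pi(\Delta,\tilde S)\|^2_2 .
\]
Then, with an absolute constant $C$,
\[
\E|F(S)-F(\tilde S)|^4\le C\min\{\varrho,\log^2(2+\varrho)\}.
\]
\end{proposition}

Next we describe the open wire. For $S=S(i\omega E_c)$ and $\tilde S=S(i\tilde\omega E_c)$ put
\[
\tau=\Tr t\tilde t^*,\quad \tau'=\Tr t'\tilde t'^*,\quad m=N-\Tr r'\tilde r'^*,\quad m'=N-\Tr r\tilde r^*,\quad \mathcal T(\omega)=\|t\|_2^2+\|t'\|_2^2 .
\]

\begin{lemma}\label{l:wire}
(a) Fix $\omega,\tilde\omega,\delta>0$ and let $\varkappa=\sqrt{\omega+\tilde\omega}$. If $L$ and $g$ are large, then with probability at least $1-C/g$ the numbers $m/g$, $m'/g$ are within $\delta$ of $\varkappa\coth\varkappa$, and $\tau/g$, $\tau'/g$ are within $\delta$ of $\varkappa/\sinh\varkappa$.

(b) For all $\omega>0$ we have $\E\mathcal T(\omega)\le Cge^{-\sqrt\omega/4}$ and $\E\mathcal T(\omega)\le2Ne^{-\omega/L}$.

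(c) If $\beta=1$, then $S_\varphi^\sharp=S_{-\varphi}$.
\end{lemma}

\textit{Proof of Theorem \ref{t}.}
We have $\alpha(S_\varphi)=\min\{m'-\tau,m-\tau'\}$, computed with $\tilde\omega=\omega$. By Lemma \ref{l:wire}(a), the event $\mathcal G=\{\alpha(S(iE_c))\ge cg\}$ has probability at least $1-C/g$, for some $c>0$.

Let $\mathcal F$ be a holomorphic map of the upper half-plane into the unit ball of a Hilbert space. Harnack's inequality for $1-\Re(\mathcal F,e)$, where $e$ is the direction of $\mathcal F(iy)$, gives
\[
1-\|\mathcal F(iy)\|\ge\min\{y/y',y'/y\}\,(1-\|\mathcal F(iy')\|).
\]
Taking $\mathcal F=N^{-1/2}SP_j$ with the Hilbert--Schmidt norm, we obtain
\begin{equation}\label{abs}
\alpha(S(i\omega E_c))\ge\tfrac12cg\min\{\omega,\omega^{-1}\}\quad\text{on }\mathcal G,\text{ for all }\omega>0.
\end{equation}
By (\ref{accr}) and Lemma \ref{l:wire}(c), on $\mathcal G$ we may therefore apply Proposition \ref{p:clt}, with $K=\lfloor g^{1/4}\rfloor$, to any fluxes and to any $\omega$ in the interval
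\[
J_g=[1/\log g,\ \log^3g].
\]
For the pair $(S_\varphi,S_0)$ we have $\varrho\le C(\mathcal T^{1/2}+\mathcal T)$. Also, $\E\log^q(2+\mathcal T)\le C_q\log^qg$ by Lemma \ref{l:wire}(b).

Consider a fixed finite real linear combination $X$ of the variables $Y(\omega,\varphi)$. In Section 3 we show that, with probability at least $1-C/g$, the corresponding $Q/2$ is as close as we wish to the variance given by the covariance
\begin{equation}\label{cov}
\sum_{p\ge1}\frac{e^{-p\sqrt{\omega+\tilde\omega}}}p\Big[(1+\epsilon)(\cos p\varphi-1)(\cos p\tilde\varphi-1)+(1-\epsilon)\sin p\varphi\sin p\tilde\varphi\Big].
\end{equation}
By Proposition \ref{p:clt}, $X$ converges to the centered normal law with this variance. By (\ref{second}) and Proposition \ref{p:apr}, $\limsup\E X^2$ does not exceed it, since the exceptional event contributes $O(g^{-1/2}\log g)$. Fatou's lemma gives the opposite inequality. Thus the finite-dimensional distributions of $Y$ converge, and its covariance converges to (\ref{cov}).

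It remains to integrate over $\omega$. Proposition \ref{p:apr} and Lemma \ref{l:wire}(b) give, for all $\omega$ and $\varphi$,
\begin{equation}\label{tails}
|Y(\omega,\varphi)|_2\le C\min\big\{\log^{1/2}g,\ g^{1/4}e^{-\sqrt\omega/32}\big\}.
\end{equation}
Hence the integral of $|Y|_2$ over the complement of $J_g$ tends to zero.

Now let $\omega\in J_g$. The number $C(S_\varphi,S_{\tilde\varphi})=:c(\varphi-\tilde\varphi)$ depends only on the difference of the fluxes. Moreover $|c(\varphi)|\le c(0)$, because $\Pi(S_0,S_0)$ has non-negative entries. So for $X=Y(\omega,\varphi)$, in both symmetry classes,
\[
Q\le4\,\Re(c(0)-c(\varphi))=4\log\Big|\frac{\det\Lambda(S_\varphi,S_0)}{\det\Lambda(S_0,S_0)}\Big|\le8\,\mathcal T\,\|R(S_0,S_0)\|\le\frac{16\,\mathcal T}{\alpha(S)} .
\]
Together with (\ref{second}), (\ref{abs}) and Lemma \ref{l:wire}(b), this gives
\begin{equation}\label{middle}
|Y(\omega,\varphi)|_2\le C(\omega^{1/2}+\omega^{-1/2})e^{-\sqrt\omega/8}+Cg^{-c},\qquad\omega\in J_g.
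\end{equation}
By (\ref{tails}) and (\ref{middle}), the integral of $Y$ over $\omega\notin[\delta,1/\delta]$ tends to zero in mean square, uniformly in $\varphi$, if we first take the limit (\ref{lim}) and then let $\delta\to0$.

For $\omega,\tilde\omega\in[\delta,1/\delta]$ the covariance of $Y$ converges boundedly to the continuous kernel (\ref{cov}). Hence the integral of $Y$ against $\nu\otimes\rho$ over this range is approximated in mean square by Riemann sums, and these are asymptotically normal. Finally $\E Y=0$, and the integral of (\ref{cov}) against $\pi^{-2}\nu\otimes\nu$ is the covariance of $\Omega_\infty$. $\square$

\subsection{Closing one pair of channels}

Let $V$ be Haar on $\mathcal H_k$. Choose a uniform unit vector $u_1\in\mathbb C^k$ independently of $V$, and put $v_1=V_1u_1$. Then $v_1$ is uniform and independent of $u_1$. For $\beta=2$ choose $u_2,v_2$ independently in the same way. For $\beta=1$ put $u_2=\bar v_1$ and $v_2=\bar u_1$. The $2k\times2$ matrices $u=u_1\oplus u_2$ and $v=v_1\oplus v_2$ satisfy $Vu=v$. For a strict contraction $S$ set
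\[
s=u^*Sv,\qquad G=(1-s)^{-1},\qquad J=G(u^*S-v^*),\qquad \hat S=S+(Sv-u)J .
\]
Then $\hat Sv=u$ and $u^*\hat S=v^*$. So $\hat S$ is the direct sum of $uv^*$ and of a map $S^-$ from the orthogonal complement of the range of $v$ to that of $u$. This map is a strict contraction, because $S(\psi+vJ\psi)=S^-\psi+uJ\psi$ whenever $v^*\psi=0$.

We identify both complements with $\mathcal H_{k-1}$ by choosing orthonormal bases in $u_j^\perp$ and $v_j^\perp$. For $\beta=1$ the bases for $j=2$ are taken complex conjugate to those for $j=1$, and then $(S^\sharp)^-=(S^-)^\sharp$. The Schur complement formula for $V^{-1}-S$ gives
\begin{equation}\label{schur}
F(S)=\Tr\log(1-s)+F(S^-).
\end{equation}
The last term is built from the restriction of $V$, which is Haar on $\mathcal H_{k-1}$ given $(u,v)$. We iterate (\ref{schur}) for $k=N,N-1,\dots$, using the same vectors for all the contractions under consideration. The change of a quantity in one step is denoted by $\delta$. Estimates for one step are conditional on the previous steps.

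We use two properties of $(u,v)$. The first is the \emph{phase symmetry}: the law of $(u,v,V)$ is invariant under
\[
(u,v,V)\to(e^{-i\theta}u,e^{i\theta}v,e^{2i\theta}V),
\]
which multiplies $s$ by $e^{2i\theta}$. The second is the bound, for any matrix $Z$ and any $q$,
\begin{equation}\label{mom}
|u^*Zv|_q+|v^*Zu|_q+|u^*Zu-\langle Z\rangle|_q+|v^*Zv-\langle Z\rangle|_q\le C_q\|Z\|_2/k,
\end{equation}
where $\langle Z\rangle=k^{-1}\mathrm{diag}(\Tr P_1Z,\Tr P_2Z)$. Indeed, the entries on the left are centered bilinear or quadratic forms in uniform unit vectors. The bound follows from the one for Gaussian vectors, whose length and direction are independent.

In particular $|s|_q\le C_qk^{-1/2}$. Let $\mathcal A$ be the event that $\|s\|\le1/2$ for all our contractions. It is phase invariant, and $P(\mathcal A^c)=O(k^{-n})$ for every $n$.

We identify $f\in\mathbb C^2$ with $f_1P_1+f_2P_2$ and with $\mathrm{diag}(f_1,f_2)$, and we let $e_1,e_2$ be the standard basis. For a pair $(S,\tilde S)$ we write $\Lambda(f,h)=\sum f_i\Lambda_{ij}h_j$ and
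\[
A=f-\tilde S^*fS,\qquad B=h-Sh\tilde S^*,\qquad a=v^*Av,\qquad b=u^*Bu .
\]
Expanding the squares and using $\|S\|,\|\tilde S\|\le1$, we find
\begin{equation}\label{energy}
\begin{gathered}
\|A\|_2^2\le2\Re\Lambda(f,\bar f),\qquad \|B\|_2^2\le2\Re\Lambda(\bar h,h),\\
\langle A\rangle_{jj}=\Lambda(f,e_j)/k,\qquad\langle B\rangle_{jj}=\Lambda(e_j,h)/k.
\end{gathered}
\end{equation}

\begin{lemma}\label{l:step}
We have
\begin{equation}\label{step}
\delta\Lambda(f,h)=\Tr Gu^*(ShA)v+\Tr\tilde G^*v^*(Ah\tilde S^*)u-\Tr Gb\tilde G^*a .
\end{equation}
Here $ShA$ may be replaced by $BfS$, and $Ah\tilde S^*$ by $\tilde S^*fB$.
\end{lemma}

\textit{Proof.} We have $\Lambda(f,h)=\Tr hA$, and the summand $uv^*$ of $\hat S$ does not contribute to this trace. From $S(1+vJ)=\hat S+uJ$ and $u^*\hat S=v^*$ we see that one step replaces $A$ by $(1+v\tilde J)^*A(1+vJ)$. Hence
\[
\delta\Lambda(f,h)=\Tr JhAv+\Tr v^*Ah\tilde J^*+\Tr aJh\tilde J^* .
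\]
The first two terms are those of (\ref{step}) minus $\Tr Gha$ and $\Tr\tilde G^*ah$ respectively. Since $Jh\tilde J^*=-Gb\tilde G^*+Gh+h\tilde G^*$, we get (\ref{step}). Finally, $u^*(ShA-BfS)v=[s,hf]$, and $\Tr G[s,hf]=0$ because $G$ commutes with $s$. The second replacement is justified in the same way. $\square$

On $\mathcal A$ we expand $G$ and $\tilde G$ in powers of $s$ and $\tilde s$ and average over the phase. The first two terms of (\ref{step}) average to zero, and the third one to $-\sum_{n\ge0}\Tr s^nb\tilde s^{*n}a$. By (\ref{mom}) and (\ref{energy}),
\begin{equation}\label{mean}
\E\{\delta\Lambda(f,h);\mathcal A\}=-k^{-2}(\Lambda^2)(f,h)+O\big(k^{-2}\|A\|_2\|B\|_2+k^{-1}|a|_4|b|_4\big).
\end{equation}

\subsection{Proof of Proposition \ref{p:clt}}

Note that $K^2\le\|\Lambda\|\le2N$. We perform the steps $k=N,\dots,K+1$. Call a step \emph{good} if $\mathcal A$ occurs and $\|R\,\delta\Lambda\|\le1/2$ for all pairs from $\mathcal S$.

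\textit{One step.} Suppose that $\|R\|\le3/K$ for all pairs before the step $k$. Let $f$ be the $i$th row and $h$ the $j$th column of $R$. By (\ref{energy}) and (\ref{mom}),
\[
\|f\|+\|h\|\le C/K,\quad \|A\|_2+\|B\|_2\le CK^{-1/2},\quad\langle A\rangle=e_i/k,\quad\langle B\rangle=e_j/k,
\]
and so $|a|_q+|b|_q\le C_q/k$. Apply (\ref{step}) to $(f,e_l)$ in the form which contains $A$, and to $(e_l,h)$ in the form which contains $B$. We obtain
\begin{equation}\label{rel}
|1_{\mathcal A}R\,\delta\Lambda|_q+|1_{\mathcal A}\,\delta\Lambda\,R|_q\le C_q/k .
\end{equation}
So the step is good except with probability $O(k^{-n})$. In the expectations below the difference between $\mathcal A$ and the good event is therefore negligible.

On the good event $\|R+\delta R\|\le6/K$, and
\[
\delta R=-R\,\delta\Lambda\,R+R\,\delta\Lambda\,(R+\delta R)\,\delta\Lambda\,R.
\]
By (\ref{rel}), the last term is $O(K^{-1}k^{-2})$ in $L^2$. The entry $(i,j)$ of $R\,\delta\Lambda\,R$ is $\delta\Lambda(f,h)$. Its mean is given by (\ref{mean}), with $(\Lambda^2)(f,h)=\delta_{ij}$. The first two terms of (\ref{step}) are $O(K^{-3/2}k^{-1})$ in $L^2$, and the third one is $-\delta_{ij}k^{-2}+O(K^{-1/2}k^{-2})$. Thus
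\begin{equation}\label{dR}
\E\{\delta R-k^{-2};\mathrm{good}\}=O(K^{-1}k^{-2}),\qquad|(\delta R-k^{-2})1_{\rm good}|_2=O(K^{-3/2}k^{-1}).
\end{equation}

Next, $\delta C=-\Tr\log(1+R\,\delta\Lambda)+2\log(1-1/k)$. On the good event this quantity is bounded, and its $L^q$ norms are $O(1/k)$. We apply (\ref{mean}) to $(f,e_i)$, for which $\|B\|_2\le C\sqrt k$ and $\|b\|\le2$, and sum over $i$. This gives
\begin{equation}\label{dC}
\E\{\delta C;\mathrm{good}\}=k^{-2}\Tr\Lambda-2/k+O(k^{-3/2})=-k^{-2}\Tr\Pi+O(k^{-3/2}).
\end{equation}

Let $X_k=\sum c_S\,\Re\Tr\log(1-s)$. On $\mathcal A$ we have $\Tr\log(1-s)=-\Tr s+O(\|s\|^2)$. For $\beta=1$,
\[
\Tr s=u_1^*(S_{11}+S_{22}^{\mathsf T})v_1,
\]
while for $\beta=2$ the two diagonal entries of $s$ are independent. In both cases
\[
\E\,\Tr s\,\overline{\Tr\tilde s}=k^{-2}\big(\Tr\Pi(S,\tilde S)+\epsilon\Tr\Pi(S,\tilde S^\sharp)\big),\qquad \E\,\Tr s\,\Tr\tilde s=0 .
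\]
By the phase symmetry $\E\{X_k;\mathcal A\}=0$. Comparing with (\ref{dC}), we get
\[
\E\{X_k^2;\mathrm{good}\}=-\tfrac12\E\{\delta Q;\mathrm{good}\}+O(k^{-3/2}).
\]
Since $|X_k1_{\mathcal A}|_q=O(k^{-1/2})$, Taylor's formula yields
\begin{equation}\label{exp}
\E\{e^{iX_k-\delta Q/4};\mathrm{good}\}=1+O(k^{-3/2}).
\end{equation}

\textit{Summation.} We stop the process at the first step which is not good, or as soon as some $\|R\|$ exceeds $3/K$. By (\ref{dR}) and Doob's inequality, the largest partial sum of the increments $(\delta R-k^{-2})1_{\rm good}$ before stopping is $O(K^{-2})$ in $L^2$. Hence, outside an event of probability $O(K^{-1/3})$, all these sums are at most $K^{-11/6}$ and no step fails to be good. In that case
\[
\|R\|\le K^{-2}+K^{-1}+K^{-11/6}\le3/K
\]
throughout, and the process reaches the level $K$. At that level $R=K^{-1}+O(K^{-11/6})$. Therefore $\Pi=O(K^{1/6})$, and so
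\begin{equation}\label{end}
\|S\|_2^2=\sum_{ij}\Pi(S,S)_{ij}=O(K^{1/6}),\qquad Q=O(K^{-5/6}).
\end{equation}

Let $Q_k$ be the value of $Q$ at the level $k$. Since $Q_k\ge0$, the variables $\exp(i\sum_{l>k}X_l-Q_k/4)$ are bounded by $1$. Summing (\ref{exp}) over $k$, we find
\[
\E\exp\Big(i\sum_{k>K}X_k-Q_K/4\Big)=e^{-Q_N/4}+O(K^{-1/3}).
\]

It remains to bound the term $F(S)$ which is left in (\ref{schur}) at the level $K$. By the phase symmetry the traces $\Tr(VS)^n$ are centered and orthogonal. The Laplacian on $U(K)$, in the Hilbert--Schmidt metric, has spectral gap $K$ (see Section 4). The Poincar\'e inequality thus gives $\E|\Tr(VS)^n|^2\le Cn^2\|S\|_2^2/K$. For $n\ge2$ we also have $|\Tr(VS)^n|\le\|S\|_2^2$. We use the first bound for $n\le\sqrt K$ and the second one for $n>\sqrt K$. By (\ref{end}), $\E|F(S)|^2=O(K^{-1/6})$. $\square$

\subsection{Proof of Proposition \ref{p:apr}}

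We apply the steps to $S$ and $\tilde S$, down to $k=1$. The main point is the estimate
\begin{equation}\label{super}
\E\{\varrho^2+\delta(\varrho^2);\mathcal A\}\le(1+Ck^{-3/2})\varrho^2 .
\end{equation}

Consider first $\|\Delta\|_2^2$. Since $G-\tilde G=\tilde G(u^*\Delta v)G$, one step replaces $\Delta$ by $D_1\Delta D_2$, where
\[
D_1=1+(\tilde Sv-u)\tilde Gu^*,\qquad D_2=1+vJ .
\]
We have $(\tilde Sv-u)^*(\tilde Sv-u)\le(1-\tilde s)+(1-\tilde s)^*$, and a similar bound for $u^*S-v^*$. It follows that
\[
D_1^*D_1\le1+Z_1+Z_1^*,\quad D_2D_2^*\le1+Z_2+Z_2^*,\qquad Z_1=\tilde Sv\tilde Gu^*,\quad Z_2=vGu^*S .
\]
Hence
\[
\|D_1\Delta D_2\|_2^2\le\Tr\Delta^*(1+Z_1+Z_1^*)\Delta(1+Z_2+Z_2^*).
\]
The terms which contain only $Z_1,Z_2$, or only their adjoints, vanish on averaging over the phase. What remains is
\[
\|\Delta\|_2^2+2\Re\Tr\tilde G(u^*\Delta S^*u)G^*(v^*\Delta^*\tilde Sv).
\]
The entries of $k\langle\Delta S^*\rangle$ are the row sums of $\Pi(\Delta,S)$. Those of $k\langle\Delta^*\tilde S\rangle$ are the conjugated column sums of $\Pi(\Delta,\tilde S)$. By (\ref{mom}), the expectation of the last term on $\mathcal A$ is $O(\varrho^2k^{-2})$.

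Now let $U\in\{S,\tilde S\}$ and $\Theta=\Pi(\Delta,U)=\tilde\Lambda-\Lambda$, where $\Lambda=\Lambda(S,U)$ and $\tilde\Lambda=\Lambda(\tilde S,U)$. We subtract the two identities (\ref{step}), with $f,h\in\{e_1,e_2\}$, and work on $\mathcal A$. There $\|G-\tilde G\|\le4\|u^*\Delta v\|$, and the matrices in parentheses in (\ref{step}) differ by $O(\|\Delta\|_2)$ in Hilbert--Schmidt norm. So the first two terms contribute $O(\varrho/k)$ to $\delta\Theta$ in $L^2$, and they have mean zero. With $G_U=(1-u^*Uv)^{-1}$, the third terms contribute
\[
\Tr(G-\tilde G)bG_U^*a+\Tr\tilde G(b-\tilde b)G_U^*a+\Tr\tilde G\tilde bG_U^*(a-\tilde a).
\]
Here $b-\tilde b=-u^*\Delta hU^*u$ and $a-\tilde a=-v^*U^*f\Delta v$. By (\ref{mom}), each summand is $O(\varrho/k)$ in $L^2$.

To compute the means up to $O(\varrho k^{-3/2})$, we may replace $G-\tilde G$ by $s-\tilde s$, and the other factors $\tilde G,G_U$ by $1$. The first summand then has mean zero. In the other two we may replace $a$ by $\langle A\rangle$ and $\tilde b$ by $\langle\tilde B\rangle$. This gives
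\[
\E\{\delta\Theta;\mathcal A\}=-k^{-2}(\Lambda\Theta+\Theta\tilde\Lambda)+O(\varrho k^{-3/2}),\qquad|1_{\mathcal A}\delta\Theta|_2=O(\varrho/k).
\]
By (\ref{accr}), $\Re\Tr\Theta^*(\Lambda\Theta+\Theta\tilde\Lambda)\ge0$. So the main part of the drift can only decrease $\|\Theta\|_2^2$, and (\ref{super}) follows.

Let $\chi_k$ be the indicator that $\mathcal A$ has occurred at all the steps preceding $k$, and let $\Delta_k$ be the difference at the level $k$. By (\ref{super}),
\begin{equation}\label{Dk}
\E\chi_k\|\Delta_k\|_2^2\le C\varrho^2,\qquad\text{and always}\qquad\|\Delta_k\|^2_2\le8k,
\end{equation}
where $\varrho$ now denotes the initial value. Let $Y_k$ be the difference $F(S)-F(\tilde S)$ at the level $k$, and let $y_k=\Tr\log(1-s)-\Tr\log(1-\tilde s)$. By (\ref{schur}),
\[
Y_N=\sum_k\chi_k1_{\mathcal A}\,y_k+\sum_k\chi_k1_{\mathcal A^c}Y_k .
\]
The first sum is a martingale, by the phase symmetry, and $|y_k|\le C\|u^*\Delta_kv\|$ on $\mathcal A$. By Burkholder's inequality, (\ref{mom}) and (\ref{Dk}), the square of its $L^4$ norm is at most
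\[
C\sum_k\min\{\varrho k^{-3/2},k^{-1}\}\le C\min\{\varrho,\log(2+\varrho)\}.
\]

In the second sum at most one term is non-zero. As a function of the phase of $V$, the variable $Y_k$ has Fourier coefficients bounded by $\min\{\|\Delta_k\|_1,4k/n\}$, $n\ge1$. By the Hausdorff--Young inequality, the phase average of $|Y_k|^4$ is at most $Ck^3\|\Delta_k\|_1\le Ck^4\|\Delta_k\|_2$. The event $\mathcal A^c$ is phase invariant and has probability $O(k^{-7})$. So the fourth moment of the second sum is at most
\[
C\sum_kk^{-3}\,\E\chi_k\|\Delta_k\|_2\le C\min\{\varrho,1\}.\qquad\square
\]

\section{Variance}

\textit{Proof of Lemma \ref{l:wire}.}
We regard the scattering matrix as a function of the length $x$ of the wire. Differentiating its definition by means of (\ref{wire}), we get the Stratonovich equations
\begin{align*}
dr'&=2izr'dx+d\mathcal B-r'\circ d\mathcal B^*r',& dt&=izt\,dx-r'\circ d\mathcal B^*t,\\
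dr&=-t'\circ d\mathcal B^*t,& dt'&=izt'dx-t'\circ d\mathcal B^*r',
\end{align*}
with $t=t'=1$ and $r=r'=0$ at $x=0$. For $\beta=1$ the matrix $\mathcal B$ is symmetric. Hence $r,r'$ are symmetric and $t'=t^{\mathsf T}$, which is (c).

The reflection $x\to L-x$, $\psi_1\leftrightarrow\psi_2$ preserves the law of (\ref{wire}) and exchanges $(\tau,m)$ with $(\tau',m')$. So it suffices to study $\tau$ and $m$.

The It\^o rules are
\[
d\mathcal B^*Z\,d\mathcal B=N^{-1}(\Tr Z+\epsilon Z^{\mathsf T})dx,\qquad d\mathcal B\,Z\,d\mathcal B=0 .
\]
The It\^o corrections to $dr'$ and $dt$ are $-(1+\epsilon/N)r'dx$ and $-\frac12(1+\epsilon/N)t\,dx$. With $\gamma=(\omega+\tilde\omega)E_c$ and $D=1-r'\tilde r'^*$ we obtain
\begin{align}
dm&=\Big[2\gamma(N-m)-\frac{m^2}N-\frac\epsilon N\Tr D^2\Big]dx-\Tr d\mathcal B\,\tilde r'^*D-\Tr d\mathcal B^*Dr',\label{dm}\\
d\tau&=-\Big[\Big(\gamma+\frac mN\Big)\tau+\frac\epsilon N\Tr t\tilde t^*D\Big]dx-\Tr d\mathcal B\,\tilde r'^*t\tilde t^*-\Tr d\mathcal B^*t\tilde t^*r'.\label{dtau}
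\end{align}
Since $S$ and $\tilde S$ are contractions,
\[
\|D\|_2^2\le2\Re m,\qquad\|t\|_2^2+\|\tilde t\|_2^2\le2\Re m .
\]
Therefore $|\tau|\le|m|$. Also, the terms with $\epsilon$ and the rates of all the quadratic variations in (\ref{dm}) and (\ref{dtau}) are $O(|m|/N)$.

(a) Put $w=g/m$, $\zeta=\tau/m$ and $y=x/L$, and stop when $|w|$ reaches $2$. We have $2\gamma L^2=\varkappa^2$ and $|\zeta|\le1$. It\^o's formula gives
\[
dw=\big(1-\varkappa^2w^2+O(L^{-1}+g^{-1})\big)dy+dM_1,\qquad d\zeta=\big(-\varkappa^2w\zeta+O(L^{-1}+g^{-1})\big)dy+dM_2 .
\]
Here $w(0)=1/L$, $\zeta(0)=1$, and the martingales $M_1,M_2$ have quadratic variation $O(g^{-2})$ on $[0,1]$. By the inequalities of Doob and Gronwall, with probability $1-O(g^{-2})$ the pair $(w,\zeta)$ stays as close as we wish to
\[
\big(\varkappa^{-1}\tanh\varkappa y,\ 1/\cosh\varkappa y\big).
\]
In particular, it is not stopped. Taking $y=1$ we get (a).

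(b) Let $\tilde\omega=\omega$, so that $\gamma=\omega/L^2$. Then $D\ge tt^*\ge0$ and $m\ge\tau\ge0$, and the drift of $\tau$ is at most $-\gamma\tau-\tau^2/N$. Hence
\[
\E\tau(x)\le Ne^{-\gamma x},\qquad\E\tau(x)\le N/(1+x).
\]
This proves the second bound, and the first one for $\omega\le1$.

For $\omega>1$ put $m_*=N\sqrt\gamma\ge1$ and $\ell(m)=1+m_*/(m+m_*)\in[1,2]$. The rate of the covariation of $\tau$ and $m$ is $O(\tau\sqrt m/N)$. The quantities $m|\ell'|$, $\sqrt m|\ell'|$ and $m\ell''$ are bounded. So the drift of $\tau\ell(m)$, divided by $\tau$, is at most
\begin{align*}
-\Big(\gamma+\frac mN\Big)\ell+\Big(2\gamma(N-m)-\frac{m^2}N\Big)\ell'+\frac CN
&\le-\frac mN-\frac{2\gamma Nm_*}{(m+m_*)^2}+\frac CN\\
&\le-\sqrt\gamma+\frac CN .
\end{align*}
The last step is the inequality $y+2(1+y)^{-2}\ge1$ for $y=m/m_*\ge0$. Integrating over $[L/2,L]$, we get $\E\tau(L)\le Ce^{-\sqrt\omega/4}\,\E\tau(L/2)\le Cge^{-\sqrt\omega/4}$. $\square$

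\medskip

We can now derive (\ref{cov}). For $\theta=\varphi-\tilde\varphi$,
\[
\Lambda(S_\varphi,\tilde S_{\tilde\varphi})=\begin{pmatrix}N-\tau e^{i\theta}&m-N\\ m'-N&N-\tau'e^{-i\theta}\end{pmatrix}.
\]
On the event of Lemma \ref{l:wire}(a), its determinant is
\[
N(m+m'-\tau e^{i\theta}-\tau'e^{-i\theta})+\tau\tau'-mm'=\frac{2Ng\varkappa}{\sinh\varkappa}\big(\cosh\varkappa-\cos\theta+O(\delta+L^{-1})\big).
\]
The coefficients $c_S$ are real, so only $\Re C=-\log|\det(\Lambda/N)|$ enters $Q$. At each energy they sum to zero, so the terms which do not depend on $\theta$ cancel. Since
\[
-\log(\cosh\varkappa-\cos\theta)=\log2-\varkappa+2\sum_{p\ge1}p^{-1}e^{-p\varkappa}\cos p\theta,
\]
we may use Lemma \ref{l:wire}(c) and replace $\frac12\mathcal C(S_\varphi,\tilde S_{\tilde\varphi})$ in $Q/2$ by
\[
\sum_{p\ge1}p^{-1}e^{-p\varkappa}\big(\cos p(\varphi-\tilde\varphi)+\epsilon\cos p(\varphi+\tilde\varphi)\big),
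\]
with an error $O(\delta+L^{-1})$. Subtracting the values at $\varphi=0$ and at $\tilde\varphi=0$, as in the definition of $Y$, we arrive at (\ref{cov}).

\section{Auxiliary results}

\textit{Proof of Lemma \ref{l:haar}.}
This is a crude form of the cut-off estimates for compact groups \cite{Me}. The matrix $V_1$ is a unitary Brownian motion at time $L$, and for $\beta=2$ the matrix $V_2$ is an independent copy of it. The eigenvalues of the Laplacian on $U(N)$ are
\[
c_\lambda=\sum_i\lambda_i^2+\sum_{k=1}^{N-1}d_kk(N-k),\qquad d_k=\lambda_k-\lambda_{k+1},
\]
where $\lambda_1\ge\dots\ge\lambda_N$ are integers. In particular, $c_\lambda\ge N$ for $\lambda\ne0$. By the character expansion, the density of $V_1$ differs from $1$ by at most $\sum_{\lambda\ne0}(\dim\lambda)^2e^{-Lc_\lambda/2N}$. Weyl's formula gives
\[
\log\dim\lambda\le\sum_{i<j}\frac{\lambda_i-\lambda_j}{j-i}\le(1+\log N)\sum_kd_k\min\{k,N-k\}\le2(1+\log N)\frac{c_\lambda}N .
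\]
Moreover $\sum_\lambda e^{-c_\lambda/N}\le C$ uniformly in $N$. Indeed, for fixed $(d_k)$ the sum of $\exp(-\sum\lambda_i^2/N)$ over the common shifts of the $\lambda_i$ is bounded, and the sum over $(d_k)$ is at most $\prod_{j\ge1}(1-e^{-j/2})^{-2}$. So the deviation of the density from $1$ is at most $C\exp(4\log N-L/2)$, which tends to zero. $\square$

\medskip

\textit{Proof of Lemma \ref{l:det}.}
Fix $N$, $L$, $\varphi$, and let $\Psi(z)=F(S_\varphi(z))-F(S_0(z))$. Its imaginary part is bounded. On the real axis $VS_\varphi$ and $VS_0$ are unitary and have the same determinant, so $e^\Psi$ is real there. Hence $\xi(\lambda)=\pi^{-1}\Im\Psi(\lambda+i0)$ is a bounded step function. It jumps by $-1$ at the eigenvalues of $H_\varphi$ and by $+1$ at those of $H_0$, counted with multiplicity. The trace in (\ref{Om}) is therefore equal to $\int e_{T,\Gamma}'\,\xi\,d\lambda$.

By the shift invariance noted in Section 2.1, the process $\xi$ is stationary. So $\xi(\lambda)=\int e^{i\lambda s}Z(ds)$ with an orthogonal random measure $Z$. The Poisson formula gives
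\[
\Im\Psi(iy)=\pi\int e^{-y|s|}Z(ds).
\]
By Proposition \ref{p:apr} and the second bound of Lemma \ref{l:wire}(b), $\E|\Psi(iy)|^2$ decays exponentially as $y\to\infty$. Hence $Z$ vanishes in a neighborhood of $s=0$, and the conjugate harmonic function is
\[
\Re\Psi(iy)=i\pi\int\mathrm{sgn}(s)\,e^{-y|s|}Z(ds).
\]

Up to a term which tends to zero in $L^1$, the difference $e_{T,\Gamma}''-e_T''$ has the form $\Gamma^{-1}\phi(\lambda/\Gamma)$ with a fixed $\phi\in L^1$. By the Riemann--Lebesgue lemma,
\[
\int e'_{T,\Gamma}(\lambda)e^{i\lambda s}d\lambda\ \to\ -\frac{i\pi T}{\sinh\pi Ts}=-iE_c\,\mathrm{sgn}(s)\int e^{-\omega E_c|s|}\nu(d\omega),
\]
boundedly on the support of $Z$. For $T=0$ the limit is $-i/s$. Integration against $Z$ proves the lemma for Haar $V$. The true law of $V$ has a bounded density, so the convergence holds for it as well. $\square$

\end{document}
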